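# A short proof of the Bandt–Kravchenko theorem on differentiable self-affine curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bandt and Kravchenko proved that the plane self-affine curves in a four-parameter family are differentiable outside a countable set, and determined which of them are $C^1$. We deduce their theorem from one elementary inequality: an explicit function of a $2\times2$ matrix increases by at least a fixed amount under multiplication by either generator. The proof is self-contained and needs no case distinction on eigenvalues. It also gives a modulus of continuity for the tangent whose order is optimal for the family.

## 1. The theorem

Let $0<\nu_i\le\lambda_i<1$ for $i=1,2$, and assume that
$$a:=1-\lambda_1-\nu_2>0,\qquad b:=1-\lambda_2-\nu_1>0 .$$
Put
$$A_1=\begin{pmatrix}\lambda_1&a\\0&\nu_1\end{pmatrix},\qquad A_2=\begin{pmatrix}\nu_2&0\\b&\lambda_2\end{pmatrix},\qquad z=\binom{1-\nu_2}{\nu_1},$$
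and define $f_1(v)=A_1v$ and $f_2(v)=z+A_2v$. Then
$$f_1(0,0)=(0,0),\qquad f_1(1,1)=z=f_2(0,0),\qquad f_2(1,1)=(1,1).\tag{1}$$
The matrices are nonnegative with row sums less than $1$, so both maps are contractions in the maximum norm. Let $J$ be the unique nonempty compact set with $J=f_1(J)\cup f_2(J)$.

For a word $w=i_1\dots i_n$ in the letters $1,2$, possibly empty, write
$$f_w=f_{i_1}\circ\dots\circ f_{i_n},\qquad A_w=A_{i_1}\cdots A_{i_n},\qquad J_w=f_w(J).$$
We call the countably many points $f_w(z)$ *junctions*.

**Theorem** (Bandt–Kravchenko [1, Theorem 2]).

1. *The set $J$ is a simple arc. It has one-sided tangents everywhere, and a tangent at every point that is not a junction.*
2. *The arc $J$ is continuously differentiable if and only if its one-sided tangents at $z$ coincide, that is, if and only if*
$$\nu_1\nu_2=(1-\lambda_1-\nu_2)(1-\lambda_2-\nu_1).\tag{2}$$
*If (2) fails, every junction is a corner.*

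The hypotheses are exactly those of [1]. The substitution $(x,y)=(1-x_1,x_2)$ turns the maps in formula (1) of that paper into ours, with $\alpha=-a$ and $\beta=-b$. Its further assumption $\nu_1+\nu_2<1$ follows from $a>0$. The Jordan block cases $\lambda_i=\nu_i$ are included.

## 2. Previous work and what is new

The subfamily $\nu_i=\omega$, $\lambda_i=1-2\omega$, with $0<\omega\le 1/3$, consists of de Rham's smooth corner-cutting curves [8]. Protasov [7] found their sharp regularity exponents. For the smoothness of more general corner cutting, see de Boor [4]. De Rham's arcs are convex, and a convex arc automatically has at most countably many corners. This does not prove the theorem, because $J$ is not convex when $ab<\nu_1\nu_2$.

The only proof of the full theorem that I know is that of [1]. It observes that the chords of $J_w$ lie in the cone spanned by the columns of $A_w$. I keep this observation. The difficulty is to show that these cones become thin, and [1] does so in three separate arguments:

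- At the endpoints, it computes matrix powers, separately for $\lambda_i=\nu_i$ and for $\lambda_i>\nu_i$ (Proposition 11).
- For infinite words that are not eventually constant, it cuts the word at occurrences of $12$ and applies a projective distortion estimate to each block (Proposition 12 and Lemma 13).
- For eventually constant words, it uses a limiting cone and an eigenvector argument (Remark 14).

There is also general theory of such matrix products. Olivier and Thomas [6] study uniform convergence in direction for products of nonnegative $2\times2$ matrices, by an analysis of cases. Dominated splitting, used for self-affine curves in [2], gives exponential contraction of cones, but it fails when $\lambda_i=\nu_i$.

**What is new** is the lemma in Section 3 and the resulting proof. The lemma replaces all three arguments above by one induction, whose step consists of two linear inequalities. It treats all finite words alike, and no infinite words occur. Because its bound is uniform, it also gives the quantitative form of the theorem in Section 5. Beyond elementary calculus, the proof uses only the contraction principle.

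## 3. The inequality

**Lemma.** *If $w$ has length $n$ and $A_w=\begin{pmatrix}p&q\\r&s\end{pmatrix}$, then*
$$0<\frac{s}{q+s}-\frac{r}{p+r}\le\frac1{1+abn}.$$

*Proof.* For a nonnegative matrix $P=\begin{pmatrix}p&q\\r&s\end{pmatrix}$ with positive determinant, put
$$\Phi(P)=\frac{(p+ar)(s+bq)}{ps-qr}.$$
We claim that $\Phi(A_iP)\ge\Phi(P)+ab$ for $i=1,2$. Write
$$A_1P=\begin{pmatrix}p'&q'\\r'&s'\end{pmatrix}=\begin{pmatrix}\lambda_1p+ar&\lambda_1q+as\\ \nu_1r&\nu_1s\end{pmatrix}.$$
Since $\nu_1\le\lambda_1<1$,
$$p'+ar'\ \ge\ \lambda_1(p+ar),\qquad s'+bq'\ \ge\ \nu_1(s+bq+abs).$$
Multiply these inequalities and divide by $\det(A_1P)=\lambda_1\nu_1(ps-qr)$:
$$\Phi(A_1P)\ \ge\ \Phi(P)+ab\,\frac{(p+ar)s}{ps-qr}\ \ge\ \Phi(P)+ab.$$
The case $i=2$ follows from the symmetry $p\leftrightarrow s$, $q\leftrightarrow r$, $a\leftrightarrow b$, $1\leftrightarrow2$, which preserves $\Phi$.

The identity matrix has $\Phi=1$, so $\Phi(A_w)\ge1+abn$. Since $a,b<1$,
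$$0<\frac{s}{q+s}-\frac{r}{p+r}=\frac{ps-qr}{(p+r)(s+q)}\le\frac1{\Phi(A_w)}\le\frac1{1+abn}.\qquad\square$$

## 4. Proof of the theorem

**Step 1: $J$ is a graph.** We use the standard parametrization of a self-affine curve (compare [5, §3.5]). Consider the continuous paths $\gamma:[0,1]\to\mathbb R^2$ from $(0,0)$ to $(1,1)$ whose two coordinates are nondecreasing. They form a complete space in the uniform metric of the maximum norm.

Send $\gamma$ to the path $f_1\circ\gamma$ followed by $f_2\circ\gamma$, each run at double speed. By (1) and the nonnegativity of the $A_i$, this maps the space into itself, and it is a contraction. The image of its fixed point satisfies the equation defining $J$, so it equals $J$.

Along such a path, $t=x+y$ takes every value in $[0,2]$ and determines the point. Hence, in the linear coordinates $(t,y)$, the set $J$ is the graph of a continuous function $g$:
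$$J=\{(t-g(t),\,g(t)):0\le t\le2\}.$$
The point $z$ divides $J$ into the consecutive subarcs $J_1,J_2$, so $f_w(z)$ divides $J_w$ into $J_{w1},J_{w2}$. Thus the arcs $J_w$ with $|w|=n$ lie over nondegenerate closed intervals $I_w$ that subdivide $[0,2]$. We call these the intervals of *level $n$*. Every interior division point corresponds to a junction.

**Step 2: tangents.** A difference quotient of $g$ is the value of $y/(x+y)$ on the corresponding chord vector $(x,y)$. Every forward chord of $J$ is a nonnegative vector. So every forward chord of $J_w$ is a nonnegative combination of the columns $(p,r)$ and $(q,s)$ of $A_w$. Therefore
$$\text{all difference quotients of $g$ on $I_w$ lie in }\ S_w:=\Big[\frac r{p+r},\ \frac s{q+s}\Big].\tag{3}$$
By the lemma, $S_w$ has length at most $\varepsilon_n:=1/(1+abn)$ when $|w|=n$.

Let $0\le t<2$. For every $n$, some interval of level $n$ contains $[t,t+\delta]$ for some $\delta>0$. By (3), the upper and lower right derivatives of $g$ at $t$ differ by at most $\varepsilon_n$. Since $\varepsilon_n\to0$, the right derivative exists. Likewise the left derivative exists for $0<t\le2$.

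If $t\in(0,2)$ does not correspond to a junction, it is interior to an interval of every level. The same argument then gives a two-sided derivative. This proves part 1.

**Step 3: junctions.** For $w=1\dots1$ we have $r=0$, so $0\in S_w$. For $w=2\dots2$ we have $q=0$, so $1\in S_w$. Letting the length grow, (3) gives $g'(0)=0$ and $g'(2)=1$. Thus $J$ starts in direction $(1,0)$ and ends in direction $(0,1)$.

Invertible affine maps preserve tangency. So at the junction $f_w(z)$, the arc $J_{w1}$ ends and the arc $J_{w2}$ starts in the respective directions
$$A_wA_1\binom01=A_w\binom a{\nu_1},\qquad A_wA_2\binom10=A_w\binom{\nu_2}b .$$
Since $A_w$ is invertible, these nonnegative vectors are parallel exactly when $ab=\nu_1\nu_2$, which is (2). If (2) fails, every junction is therefore a corner, and $J$ is not $C^1$.

**Step 4: continuity.** If (2) holds, Steps 2 and 3 show that $g$ is differentiable on all of $[0,2]$. By (3), $g'(I_w)\subset S_w$, endpoints included. The one or two intervals of level $n$ that contain a given $t$ form a neighbourhood of $t$ in $[0,2]$, and on it $|g'-g'(t)|\le\varepsilon_n$. So $g'$ is continuous.

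Hence $t\mapsto(t-g(t),g(t))$ is a $C^1$ parametrization of $J$. Its derivative never vanishes, since its coordinates sum to $1$. This proves part 2. $\square$

## 5. Two complements

**Corollary.** *Assume (2), and let $\nu=\min(\nu_1,\nu_2)$. Then for every $n\ge0$,*
$$|t-t'|\le2\nu^n\quad\Longrightarrow\quad|g'(t)-g'(t')|\le\frac2{1+\nu_1\nu_2\,n}.$$
*Thus $g'$ has modulus of continuity $O(1/\log(1/\delta))$ as $\delta\to0$. This order cannot be improved for the family as a whole.*

*Proof.* The diagonal entries of $A_1$ and $A_2$ are at least $\nu$. So an interval of level $n$ has length $p+q+r+s\ge2\nu^n$. Hence $t$ and $t'$ lie in equal or adjacent intervals of level $n$, and on each of these $g'$ varies by at most $\varepsilon_n$.

For optimality, take de Rham's curve with $\lambda_i=\nu_i=1/3$. Then (2) holds and $A_1^n=3^{-n}\begin{pmatrix}1&n\\0&1\end{pmatrix}$. The arc $f_1^n(J)$ ends at $t_n=(n+2)3^{-n}$ in direction $(n,1)$. So $g'(t_n)-g'(0)=1/(n+1)$. $\square$

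The same example shows that the order $1/n$ in the lemma is optimal.

**The meaning of $\Phi$.** Expanding the products gives
$$1-\frac{1-ab}{\Phi(P)}=\frac{(q+as)(r+bp)}{(p+ar)(s+bq)}=e^{-d},$$
where $d$ is the Hilbert projective distance between the columns of $P$ in the cone $\{x+ay\ge0,\ y+bx\ge0\}$. The use of this metric for positive matrices goes back to Birkhoff [3]. Our cone is wider than the positive quadrant, so the coordinate axes are at finite distance from each other. This is why constant words need no separate treatment. The proof does not rely on this interpretation.

## Appendix. The two companion results of [1]

Theorems 1 and 3 of [1] are independent of the theorem above. For completeness, here are short proofs. They use the same rescaling ideas as [1].

**A. Self-similar sets have no tangent hyperplanes.** *Let $\mu=\sum_i\pi_i(h_i)_*\mu$ be a self-similar probability measure on $\mathbb R^d$, with all $\pi_i>0$, whose support $K$ lies in no hyperplane. Then no hyperplane $V$ is an approximate tangent of $\mu$ at a point $x\in K\cap V$. In particular, none is tangent to $K$.*

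Approximate tangency is meant in the usual limit sense: for each $\delta>0$, the proportion of $\mu$-mass in $B(x,\rho)$ with $\operatorname{dist}(y,V)>\delta|y-x|$ tends to $0$ with $\rho$.

*Proof.* Scale so that $\operatorname{diam}K=1$, and put $m(\rho)=\mu(B(x,\rho))$. Let $\sigma^2>0$ be the least eigenvalue of the covariance matrix of $\mu$. Then $\int\operatorname{dist}(y,H)^2\,d\mu\ge\sigma^2$ for every hyperplane $H$.

For $0<\rho<1$, expand $\mu=\sum_w\pi_w(h_w)_*\mu$ over the words whose similarity ratio $r_w$ first drops below $\rho$. These satisfy $r_w\ge r_{\min}\rho$. The pieces $h_w(K)$ that meet $B(x,\rho)$ have total weight at least $m(\rho)$ and lie in $B(x,2\rho)$. Hence
$$\int_{B(x,2\rho)}\operatorname{dist}(y,V)^2\,d\mu\ \ge\ (\sigma r_{\min}\rho)^2\,m(\rho).$$
If $V$ were an approximate tangent, the left side would be $o(\rho^2m(2\rho))$. Then $m(\rho)/m(2\rho)\to0$, so $m(\rho)$ would decay faster than every power of $\rho$. But a piece of level $n$ containing $x$ gives $m(2r_{\max}^n)\ge\pi_{\min}^n$, a contradiction. $\square$

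**B. Rigidity of the parabola.** *Let $\Gamma$ be a simple regular $C^2$ plane arc with nonzero curvature at $0\in\Gamma$. If a linear contraction $h\ne0$ maps $\Gamma$ into itself, then $\Gamma$ is a parabolic arc. Consequently, every self-affine simple regular $C^2$ plane arc is a segment or a parabolic arc.*

*Proof.* The arc $\Gamma$ spans the plane and contains no segment through $0$, so $h$ cannot have rank one. Thus $h$ is invertible and preserves the tangent at $0$, which we take as the $x$-axis. Then $h(x,y)=(\lambda x+cy,\eta y)$ with $0<|\lambda|<1$, and $y/x^2\to\kappa\ne0$ as $(x,y)\to0$ in $\Gamma$.

Taking this limit along $h(\Gamma)$ gives $\eta=\lambda^2\ne\lambda$. So a shear $x\mapsto x+c'y$, which does not change the limit, makes $c=0$. For any $(x,y)\in\Gamma\setminus\{0\}$, the points $(\lambda^nx,\lambda^{2n}y)$ now tend to $0$ in $\Gamma$. This forces $y=\kappa x^2$.

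If a self-affine $C^2$ arc is not a segment, it has an open subarc of nonzero curvature. This subarc contains a small piece $F(\Gamma)$ with more than one point, where $F$ is a composition of the defining maps. The fixed point of $F$ lies in that piece. Take it as the origin and apply the first assertion. $\square$
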